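\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem*{example}{Example}
\def\Z{\mathbf Z}
\def\ML{\mathcal{ML}}
\def\PML{\mathcal{PML}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{RESIDUE TRANSFORMATIONS FOR 3-MANIFOLDS OF GENUS TWO\thanks{{\it 2020 Mathematics Subject Classification:} Primary 57K30, 57M15; Secondary 57K20, 05C10. {\it Keywords:} Crystallizations, Heegaard splittings, moves.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Admissible $6$-tuples of integers encode $3$-manifolds of genus at most two, and the $2$-symmetric transformation of Grasselli, Mulazzani and Nedela modifies a $6$-tuple while keeping its manifold. We determine the orbits of this transformation and show that every represented manifold has infinitely many of them. We then introduce a further explicit transformation and prove that two admissible $6$-tuples are connected by these moves if and only if they define the same Heegaard splitting. With two auxiliary moves, we get a complete set of moves for all represented manifolds except the prime ones having several Heegaard surfaces of genus two. We also list all traps; none represents a prime manifold of genus two. Finally, for a set of $6$-tuples of density one, greedy simplification by the moves yields a complete invariant of the manifold.
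\end{abstract}

\section{Introduction}

Two is the smallest Heegaard genus for which closed orientable $3$-manifolds have not been classified. One approach to these manifolds goes through edge-coloured graphs \cite{FGG}, and in particular through the graphs of Casali and Grasselli \cite{CG}, which are described by ``admissible'' $6$-tuples of integers. Dipole moves \cite{FG} connect any two graphs of a manifold, but they lead out of this family. It is natural to ask for moves acting on the $6$-tuples themselves.

Grasselli, Mulazzani and Nedela \cite{GMN} found such a move, the $2$-symmetric transformation. They proved that its orbits are infinite for manifolds of genus two, apart from exceptional orbits made of ``traps'', and they recorded as open the problem of finding a complete set of moves. Their equivalence was later used in the census up to 42 vertices (\cite{KMN}; see also \cite{BCG}), where different orbits of one manifold had to be identified by other means. We know of no completeness result for moves on admissible $6$-tuples.

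In this paper we first find the topological meaning of the orbits (Theorem \ref{orbits}). It follows that the $2$-symmetric transformation is not complete for any manifold (Corollary \ref{many}). We then define the {\it residue transformation}, which erases one $\{2,3\}$-residue and draws a new one by a counting rule. Our main result, Theorem \ref{main}, says that the two transformations connect exactly those admissible $6$-tuples which define the same Heegaard splitting. Theorem \ref{manifolds} turns this into a complete set of moves for each represented manifold which is not prime, or has genus at most one, or has a single Heegaard surface of genus two up to homeomorphism. For prime manifolds with several such surfaces we get one class for each surface, and the problem of connecting these classes remains open.

This remaining case has density zero. In fact, for almost every admissible $6$-tuple, all $6$-tuples of the same manifold descend monotonically to one normal form (Theorem \ref{generic}). We also classify the traps, and so remove the trap-free hypothesis of \cite{GMN} for prime manifolds of genus two (Theorem \ref{traps}).

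Several of our tools have predecessors. Lemma \ref{starr} is a version of Starr's criterion \cite{St}, and the chains of triples of discs that we use are studied in \cite{CM}. Kwon and Lee \cite{KL} proved uniqueness and connectivity theorems for ``normal jump moves'' of rational $3$-tangles, using a parity count related to our counting rule. The uniqueness in Lemma \ref{flip} and Proposition \ref{connected} are counterparts of their theorems, for the stricter condition required by admissibility. Large Hempel distance is known to be generic in other models \cite{LM,Mah,HYZ}, and our last section adapts Maher's approach. It also uses Berge's idea of strict universal minimizers \cite{Be}, whose genericity he announced there without proof.

\section{Preliminaries}

All $3$-manifolds other than handlebodies are closed, connected and orientable. Homeomorphisms may reverse orientation. The index $i$ runs over $\Z_3$.

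Let $f=(h_0,h_1,h_2;q_0,q_1,q_2)$, put $a_i=h_{i-1}+h_i$, and read $q_i$ modulo $a_i$, with $0\le q_i<a_i$. Suppose that the $h_i$ are positive and of equal parity, and that the $q_i$ are of equal parity. The graph $\Gamma(f)$ has vertices $(i,j)$, $j\in\Z_{a_i}$. An edge joins $(i,j)$ to $(i,j+1)$; its colour is $0$ for even $j$ and $1$ for odd $j$. The edges of colours $2$ and $3$ are, respectively,
\begin{equation}\label{edges}
\{(i,j),(i+1,-j-1)\},\qquad \{(i,q_i+j),(i+1,q_{i+1}-j-1)\}\qquad(0\le j<h_i).
\end{equation}
A cycle coloured $2$ and $3$ is a {\it $\{2,3\}$-residue}. The $6$-tuple is {\it admissible} if all $h_i+q_i$ are odd and there are exactly three $\{2,3\}$-residues. This happens if and only if $\Gamma(f)$ is a crystallization of a $3$-manifold $M(f)$ (\cite{CG}; see \cite[Section 4]{GMN}). The {\it complexity} of $f$ is $\upsilon(f)=h_0+h_1+h_2$.

The maps
\begin{gather*}
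\psi_1(f)=(h_1,h_2,h_0;q_1,q_2,q_0),\qquad \psi_2(f)=(h_2,h_1,h_0;q_0,q_2,q_1),\\
\psi_3(f)=(h_0,h_1,h_2;-q_0,-q_1,-q_2)
\end{gather*}
generate a group $H$ of order 12. The {\it $2$-symmetric transformation} $\sigma$ fixes $f$ if $q_0=0$. Otherwise put $L=\min\{q_0,a_0-q_0,h_0,h_2\}$ and, with $x^+=\max\{x,0\}$,
$$p_1=(q_0-h_2)^+,\quad p_2=(q_0-h_0)^+,\quad r_1=(h_0-q_0)^+,\quad r_2=(h_2-q_0)^+.$$
Then $p_1+L+r_1=h_0$ and $p_2+L+r_2=h_2$, and the four formulas of \cite[Section 5]{GMN} can be written as
\begin{equation}\label{sigma}
\sigma(f)=(a_1-L,\,L,\,a_2-L;\ h_1+r_1+r_2,\ q_1+p_1-r_1,\ q_2+p_2-r_2).
\end{equation}
Let $G$ be the group generated by $H$ and $\sigma$.

Now let $S$ be a closed orientable surface of genus two. Curves are simple, closed and essential; they are taken up to isotopy and placed in minimal position. A multicurve is a disjoint union of curves, and $\iota$ is the geometric intersection number. A {\it pair} (resp. {\it triple}) consists of two (resp. three) disjoint, non-isotopic, non-separating curves. A pair cuts $S$ into a four-holed sphere. A triple cuts $S$ into two pairs of pants, each adjacent to all three curves. A curve completing a pair $E$ to a triple is a {\it third curve} of $E$. If an arc $\alpha$ joins the two curves of $E$ and has its interior off $E$, the band sum $b(\alpha)$ is the only third curve disjoint from $\alpha$.

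An essential arc in a pair of pants is a {\it seam} if it joins different boundary curves, and a {\it wave} otherwise. A triple $C$ determines a handlebody $V_C$ in which its curves bound discs. Curves bounding discs in a handlebody $V$ are its {\it meridians}; pairs and triples {\it of $V$} are those made of meridians. We use three standard facts:
\begin{itemize}
\item a curve disjoint from a pair of $V$ is a meridian;
\item if $C$ is a triple of $V$, each meridian not in $C$ contains a wave relative to $C$;
\item any two triples of $V$ are joined by a {\it chain} of triples of $V$, consecutive ones having a pair in common (because complete disc systems are related by disc slides).
\end{itemize}

A multicurve $Y$ is {\it tight} for $C=\{C_0,C_1,C_2\}$ if it contains seams of all three kinds, or equivalently if the numbers $a_i=\iota(Y,C_i)$ satisfy the strict triangle inequalities. When all $a_i$ are positive, $Y$ has no seam between $C_1$ and $C_2$ exactly when $a_0\ge a_1+a_2$; every arc leaving $C_1$ or $C_2$ then goes to $C_0$. We call $Y$ {\it busting} for $V$ if it meets every meridian. A {\it minimizer} of $Y$ in $V$ is a triple $C$ of $V$ with least $\iota(C,Y)$.

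\begin{lemma}\label{starr}
Let $C$ be a triple of $V$.
\begin{itemize}
\item[a)] If $Y$ is tight for $C$, then $Y$ is busting and every multicurve containing $Y$ is tight for $C$.
\item[b)] If $Y$ is busting but not tight for $C$, there are a pair $E\subset C$ and an arc $\alpha\subset Y$ with $\iota(E\cup b(\alpha),Y)<\iota(C,Y)$. Hence a busting multicurve is tight for each of its minimizers.
\end{itemize}
\end{lemma}

\begin{proof}
a) A wave crosses all seams between the other two curves. The second assertion is immediate from the definition.

b) Assume $a_0\ge a_1+a_2$ and let $E=C_1\cup C_2$. If $C_1$ and $C_2$ lay in different components of $E\cup Y$, a regular neighbourhood of one of these would have an essential boundary curve, and this would be a meridian missing $Y$. So an arc $\alpha\subset Y$ with interior off $E$ joins $C_1$ to $C_2$. Then $\iota(b(\alpha),Y)\le a_1+a_2-2<a_0$.
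\end{proof}

A {\it splitting} is an ordered Heegaard splitting $(V,W)$ of genus two. Two splittings are {\it the same} if a homeomorphism of the manifolds matches their handlebodies in order. A splitting is {\it reducible} if $V$ and $W$ have a common meridian; it is then a connected sum of two splittings of genus one.

\section{From $6$-tuples to tight diagrams}

A {\it marking} of a triple $C$ consists of an ordering of its curves, a choice of the first pair of pants, and an orientation of $S$. We orient $C$ as the boundary of the first pair of pants.

Let $Y$ be a multicurve made of seams only. In each pair of pants, the $h_i\ge0$ seams between $C_i$ and $C_{i+1}$ run along a rectangle, the {\it $i$-th band}. Number the points of $Y\cap C$ so that the seams of the $i$-th bands of the two pairs of pants are, in order, those listed in (\ref{edges}). This defines the {\it $6$-tuple of $Y$}; we put $q_i=0$ if $a_i=0$. Thus $q_i$ is the displacement along $C_i$ from a band of the first pair of pants to the corresponding band of the second. The $6$-tuple determines $Y$ up to homeomorphisms preserving the marked triple, that is, up to Dehn twists along $C$.

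A {\it diagram} is an ordered couple $(C,D)$ of triples with $D$ tight for $C$.

\begin{lemma}\label{dictionary}
The above construction gives a bijection between homeomorphism classes of diagrams and $H$-orbits of admissible $6$-tuples. If $(C,D)$ corresponds to $f$, then $M(f)=V_C\cup V_D$ and $\iota(C,D)=2\upsilon(f)$.
\end{lemma}

\begin{proof}
Let $f$ be admissible and let $D$ be its multicurve. Then $C\cup D$ is $\Gamma(f)$, regularly embedded in $S$, and the curves of $D$ are the three $\{2,3\}$-residues. The faces containing $0$-edges and those containing $1$-edges form two subsurfaces with boundary $D$. Both are connected, since $\Gamma(f)$ is a crystallization, so both are pairs of pants and $D$ is a triple. The equality $M(f)=V_C\cup V_D$ is the usual Heegaard splitting of a crystallization \cite{FGG}.

Conversely, given a diagram, colour the arcs of $C-D$ by $0$ and $1$ according to the pair of pants of $D$ containing them. Colours alternate, so each $a_i$ is even. The three arcs preceding the points $(i,0)$ lie on one hexagonal face and have the same colour. The same holds for the points $(i,q_i)$, so the $q_i$ have equal parity. Omitting one colour from $\Gamma(f)$ leaves the boundary of a pair of pants together with arcs cutting it into discs. This subgraph is connected and represents a sphere. Hence $\Gamma(f)$ is a crystallization and $f$ is admissible.

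Finally, reordering $C$ acts by $\psi_1$ and $\psi_2$, reversing the orientation acts by $\psi_3$, and exchanging the pairs of pants acts trivially.
\end{proof}

We call $(V_C,V_D)$ the {\it splitting of $f$}.

\section{The orbits of the 2-symmetric transformation}

We begin with a criterion for tightness.

\begin{lemma}\label{criterion}
Let $Q$ be the four-holed sphere of a pair $C_1\cup C_2$. Suppose that a multicurve $Y$ meets $Q$ in:
\begin{itemize}
\item two non-empty families $\alpha,\alpha'$ of parallel arcs from $C_1$ to $C_2$, ending on four different circles of $\partial Q$;
\item further arcs, each joining a circle met by $\alpha$ to a circle met by $\alpha'$.
\end{itemize}
If both $C_1$ and $C_2$ carry ends of further arcs, then $Y$ is tight for $\{b(\alpha),C_1,C_2\}$, and $b(\alpha)$ crosses each further arc once.
\end{lemma}

\begin{proof}
Each family, together with its two circles, has a pair of pants as a neighbourhood. The rest of $Q$ is an annulus with core $b(\alpha)$, spanned by each further arc. So $Y$ consists of seams, and all kinds occur.
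\end{proof}

\begin{lemma}\label{flip}
Let $(C,D)$ be a diagram with $6$-tuple $f$. If $q_0\neq0$, there is exactly one curve $C_0'\ne C_0$ such that $(\{C_0',C_1,C_2\},D)$ is a diagram. It is the band sum along an arc of $D$, and the new diagram has $6$-tuple $\sigma(f)$. If $q_0=0$, there is no such curve.
\end{lemma}

\begin{proof}
Let $I=[0,h_0)\subset\Z_{a_0}$. The point $(0,s)$ is joined to $C_1$ in the first pair of pants if $s\in I$, and in the second if $s\in I+q_0$; otherwise it is joined to $C_2$. So the arcs of $D\cap Q$ which cross $C_0$ and join $C_1$ to $C_2$ pass through $I-(I+q_0)$ or $(I+q_0)-I$ (set differences). These sets are empty if $q_0=0$. Otherwise they are the intervals $[p_1,p_1+L)$ and $[h_0+p_2,h_0+p_2+L)$, and they give two families $\alpha,\alpha'$ of parallel arcs.

A curve $C_0'$ as in the statement misses some arc of $D\cap Q$ going from the first side of $C_1$ to $C_2$. As $C_0'\ne C_0$, this arc belongs to $\alpha$. Hence $q_0\neq0$ and $C_0'=b(\alpha)$. Conversely, let $q_0\ne0$. The other arcs of $D\cap Q$ either join the two sides of one curve or lie in the old bands between $C_1$ and $C_2$. So Lemma \ref{criterion} applies, and the new bands have sizes $a_1-L$, $L$, $a_2-L$.

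By (\ref{edges}), the ends of the two families occupy the following intervals:
$$\begin{array}{c|cc}
 &\text{on }C_1&\text{on }C_2\\ \hline
\alpha&[-p_1-L,\,-p_1)&[q_2+p_2,\,q_2+p_2+L)\\
\alpha'&[q_1-r_1-L,\,q_1-r_1)&[r_2,\,r_2+L)
\end{array}$$
Take as first pair of pants the one containing $\alpha$. This keeps the direction of $C_1$ and reverses that of $C_2$. The table then gives $q_1'=q_1+p_1-r_1$ and $q_2'=q_2+p_2-r_2$.

To find $q_0'$, follow the old $2$-edge from $(1,h_1-1)$ to $(2,-h_1)$. Its end on $C_1$ has new number $h_1-1+p_1+L\equiv-r_1-1$, so it crosses $C_0'$ at the point numbered $r_1$. In the second pair of pants, the band from $C_2$ to $C_0'$ starts at the old point $(2,r_2-1)$ and runs backwards. Our edge has index $j=r_2-1+h_1$ in this band. So $r_1\equiv q_0'-j-1$, that is, $q_0'=h_1+r_1+r_2$, as in (\ref{sigma}).
\end{proof}

We call the replacement of $C_0$ by $C_0'$ a {\it flip}. Flips of $C_1$ and $C_2$ correspond to $\sigma\psi_1$ and $\sigma\psi_1^2$.

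\begin{proposition}\label{connected}
If a triple $D$ is tight for two triples of $V$, these are joined by a sequence of flips.
\end{proposition}

\begin{proof}
Call a pair in a triple $X$ of $V$ {\it empty} if $D$ has no seam between its curves, relative to $X$. Since $D$ is busting, it meets all curves of $X$, and it is tight for $X$ exactly when no pair is empty.

Suppose that $\{X_1,X_2\}$ is empty in $X$, and let $X'=\{X_0,X_1,X_2'\}$ be a different triple. Each arc of $D-(X_0\cup X_1)$ leaving $X_1$ reaches $X_0$ without meeting $X_2$. Its band sum is thus $X_2$, so it must meet $X_2'$. Therefore $\{X_0,X_1\}$ is empty in $X'$.

Now join the two given triples by a shortest chain. Each inner triple shares different pairs with its two neighbours. If it has an empty pair, we can move to a neighbour through another pair, which is then empty in that neighbour. Continuing in the same direction, we find an empty pair in an end of the chain, which is absurd. So $D$ is tight along the whole chain, and each step is a flip by Lemma \ref{flip}.
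\end{proof}

\begin{theorem}\label{orbits}
The rule $f\mapsto(V_C,D)$ induces a bijection between the $G$-orbits of admissible $6$-tuples and the homeomorphism classes of genus two handlebodies equipped with a busting triple.
\end{theorem}

\begin{proof}
The map is well defined by Lemmas \ref{starr}a, \ref{dictionary} and \ref{flip}. It is onto by Lemma \ref{starr}b and one-to-one by Proposition \ref{connected}.
\end{proof}

We write $[V,D]$ for the orbit corresponding to $(V,D)$.

\begin{corollary}\label{many}
For each admissible $f$, the $6$-tuples having the same splitting as $f$ form infinitely many $G$-orbits.
\end{corollary}

\begin{proof}
Let $(C,D)$ be the diagram of $f$. Choose a triple $D'$ of $V_D$ having no curve in common with $D$, and let $T$ be the product of the right Dehn twists along the curves $D_j$ of $D$. Each $T^nD'$ is a triple of $V_D$. The multicurve $Y=\sum_j\iota(D_j,D')D_j$ contains $D$, so it is tight for $C$. By \cite[Proposition 3.4]{FM},
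$$|\iota(T^nD',C_i)-n\,\iota(Y,C_i)|\le\iota(D',C_i).$$
Thus $T^nD'$ is eventually tight for $C$, and the sizes of all its bands tend to infinity. Every meridian of $V_C$ crosses a whole band. Hence the least intersection number of $T^nD'$ with a meridian, an invariant of $[V_C,T^nD']$, is unbounded.
\end{proof}

The next lemma extends the description of minimal $6$-tuples in \cite[Section 8]{GMN}.

\begin{lemma}\label{descent}
Let $(C,D)$ be a diagram in which every flip raises the complexity. For each triple $X\ne C$ of $V_C$ there are a pair $E\subset X$ and an arc $\alpha\subset D$ with $\iota(E\cup b(\alpha),D)<\iota(X,D)$. If $D$ is tight for $X$, this replacement can be taken to be a flip. In particular, $C$ is the only minimizer of $D$.
\end{lemma}

\begin{proof}
By Lemma \ref{starr}b we may assume that $D$ is tight for $X$. The flip of $C_0$ changes the complexity by $h_1-L$, where $L\le h_0,h_2$. If this change is positive, the new band sizes satisfy $h_1'<h_0',h_2'$, so a subsequent flip of $C_1$ or $C_2$ raises the complexity again. Hence the complexity increases all along a shortest sequence of flips from $C$ to $X$. Now undo the last flip.
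\end{proof}

\section{The residue transformation}

Let $f$ be admissible and let $R$ be a $\{2,3\}$-residue of $\Gamma(f)$. The {\it remainder} of $f$ with respect to $R$ is $g=(k_0,k_1,k_2;t_0,t_1,t_2)$, where
$$k_i=\#\{0\le j<h_i\mid(i,j)\notin R\},\qquad t_i=\#\{0\le j<q_i\mid(i,j)\notin R\},$$
and $t_i$ is reduced modulo $k_{i-1}+k_i$. It is the $6$-tuple of the pair $E=D-R$. We define {\it standard completions} of $g$ in three cases.

\medskip\noindent{\it First kind: $k_0,k_1,k_2>0$.} Give each surviving vertex $(i,j)$ the sign $(-1)^j$. Then either keep all signs or reverse those on one of the two surviving residues. Renumber the surviving vertices of each $C_i$ consecutively from $0$, and call the arc from $(i,j-1)$ to $(i,j)$ the {\it gap} $(i,j)$. Put $z(i,j)=1$ if its ends have equal signs and $z(i,j)=0$ otherwise, and let $z_i=\sum_jz(i,j)$. The choice of signs is {\it allowed} if $z$ vanishes on some gap whose ends lie on different residues. For each allowed choice, the standard completion is given by
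\begin{equation}\label{first}
\begin{aligned}
h_i'&=k_i+\tfrac12(z_i+z_{i+1}-z_{i+2}),\\
q_i'&=t_i+\sum_{j=1}^{t_i}z(i,j)+z(i,0)\,z(i+1,0)-z(i,t_i)\,z(i+1,t_{i+1}).
\end{aligned}
\end{equation}

\noindent{\it Second kind: $k_1=t_0=0$ and $k_0,k_2>0$.} The standard completion is
\begin{equation}\label{second}(2k_0-1,\,1,\,2k_2-1;\ 0,\,2t_1,\,2t_2).\end{equation}

\noindent{\it Third kind: $k_0=k_2=0$.} The standard completion is
\begin{equation}\label{third}(1,\,2k_1-1,\,1;\ 0,\,2t_1,\,2t_2).\end{equation}

The passage from $f$ to a standard completion of one of its remainders is a {\it residue transformation}. At most six of them apply to $f$, and each takes $O(\upsilon(f))$ arithmetic operations.

\begin{lemma}\label{complete1}
A remainder $g$ of the first kind has at least one standard completion, and the set of its standard completions depends only on $g$. Each of them is the $6$-tuple of a diagram $(C,E\cup Z)$. If $\alpha$ is a gap joining the two curves of $E$, one of them has $Z=b(\alpha)$.
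\end{lemma}

\begin{proof}
The sign $(-1)^j$ tells on which side of a vertex its $0$-edge lies. So a choice of signs selects a positive side of each curve of $E$, and $z=1$ on the gaps joining a positive side to a negative one. Up to reversing both selections, which does not affect $z$, the two choices exhaust all selections. Hence the two functions $z$ depend only on $g$. Since $C\cup E$ is connected, some gap joins the two curves of $E$; each such gap has $z=0$ for exactly one choice.

Fix an allowed choice. The faces of $C\cup E$ are rectangles and hexagons, and each has zero or two gaps with $z=1$. Joining their midpoints gives a multicurve $Z$ made of seams and disjoint from $E$. It divides the four-holed sphere $P$ of $E$ into parts $P^+$ and $P^-$, and every component of $P^\pm$ contains a boundary circle of $P$ of sign $\pm$.

The reflections $(i,j)\mapsto(i,t_i+k_i-1-j)$ exchange the two lists of seams in (\ref{edges}). They extend to an orientation-preserving involution of $S$ with six fixed points. This acts as $-1$ on homology, so it preserves each curve of $E$ and exchanges its sides. By assumption, some gap joins the two boundary circles of $P$ of one sign; its image joins those of the other sign. Thus both $P^+$ and $P^-$ are connected. As $P$ is planar, $Z$ is a single curve. It separates the two sides of each curve of $E$ in $P$, so it is a third curve. It equals $b(\alpha)$ whenever it misses a gap $\alpha$ joining the two curves. By Lemma \ref{starr}a, $(C,E\cup Z)$ is a diagram.

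The curve $Z$ meets $C_i$ in $z_i$ points, which gives $h_i'$. In the first pair of pants, the $i$-th band acquires a new initial seam exactly when $z(i,0)z(i+1,0)=1$. In the second, it does so exactly when $z(i,t_i)z(i+1,t_{i+1})=1$. Counting the points between the two initial seams gives $q_i'$.
\end{proof}

\begin{lemma}\label{complete2}
If the $6$-tuple $g$ of a pair $E$ is of the second or third kind, its standard completion is the $6$-tuple of a diagram $(C,E\cup Z)$.
\end{lemma}

\begin{proof}
The $6$-tuples (\ref{second}) and (\ref{third}) satisfy the positivity and parity conditions. So it suffices to obtain them by adding a single curve to $E$.

For the second kind, put a new point in every gap except the two gaps of $C_0$ separating the bands. Join the new points by a seam in each rectangular face, and by a seam from $C_1$ to $C_2$ in the remaining face of each pair of pants. The resulting $6$-tuple is (\ref{second}). The bands between $C_0$ and $C_1$ form one curve of $E$, so $\gcd(k_0,t_1)=1$. Passing through two rectangles translates a gap of $C_1$ by $t_1$. Hence the rectangles link all new points of $C_1$ into one path. The same holds for $C_2$, and the two extra seams join these paths into one curve.

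For the third kind, put a new point in every gap of $C_1\cup C_2$, and two on $C_0$. Draw a seam in each rectangle. In the remaining face of each pair of pants, draw seams from $C_0$ to $C_1$ and to $C_2$, with displacement $0$ along $C_0$. The resulting $6$-tuple is (\ref{third}). Here $C_0\cup E$ is a triple. In each of its two pairs of pants the old faces form one cyclic sequence, so the new seams form one arc joining the two points of $C_0$. These two arcs make one curve.
\end{proof}

\begin{theorem}\label{sound}
A residue transformation changes an admissible $6$-tuple into an admissible $6$-tuple having the same splitting, and so the same manifold.
\end{theorem}

\begin{proof}
By Lemmas \ref{complete1} and \ref{complete2}, it replaces a diagram $(C,E\cup R)$ by a diagram $(C,E\cup Z)$. The pair $E$ determines the second handlebody.
\end{proof}

\begin{example}
Erase from $(4,4,4;3,3,3)$ the residue through $(0,0)$. The remainder is $(2,3,3;2,2,2)$. After reversing the signs on the residue through $(0,2)$, the values of $z$ on $C_0,C_1,C_2$ are
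$$(0,1,1,1,0),\qquad(1,1,0,0,1),\qquad(1,0,1,1,0,1),$$
and (\ref{first}) gives $(3,5,5;4,4,2)$. All flips raise the complexity of both $6$-tuples. Their complexities are 12 and 13, so by Lemma \ref{descent} they lie in different $G$-orbits.
\end{example}

\section{Equivalence of admissible $6$-tuples}

Let $\approx$ be the equivalence relation on admissible $6$-tuples generated by $G$ and the residue transformations. We can now state the main result.

\begin{theorem}\label{main}
Two admissible $6$-tuples $f,f'$ have the same splitting if and only if $f\approx f'$. Every splitting, except the double of a handlebody, is the splitting of an admissible $6$-tuple.
\end{theorem}

The difficulty is to remain among admissible $6$-tuples while the second triple varies. We first let only one of its curves vary.

\begin{lemma}\label{pair}
Let $(V,W)$ be a splitting and let $E=E_1\cup E_2$ be a pair of $W$ containing no meridian of $V$. Then $E\cup Z$ is busting for $V$ for every third curve $Z$, with at most one exception. All the resulting orbits $[V,E\cup Z]$ lie in one $\approx$-class.
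\end{lemma}

\begin{proof}
We use the following observation. Suppose that $E\cup Z$ and $E\cup Z'$ are tight for the same triple of $V$, and that the $6$-tuple of $E$ is of one of the three kinds. Then the two $6$-tuples are $\approx$-equivalent, since they can be sent to the same standard completion.

\smallskip\noindent{\it Case 1: $E$ is busting.} By Lemma \ref{starr}, $E$ and all the $E\cup Z$ are tight for a minimizer of $E$. The $6$-tuple of $E$ is of the first kind, and the observation applies.

\smallskip\noindent{\it Case 2: $E$ misses a non-separating meridian $C_0$ of $V$.} Cut $V$ along a disc bounded by $C_0$. We get a solid torus whose boundary $T$ contains two copies of the disc, the {\it caps}. The curves $E_1,E_2$ are parallel in $T$, separate the caps, and are not meridians. Choose a flat structure on $T$ in which they are straight, and choose straight meridians $C_1,C_2$. Shrink the caps and move them within $T-E$ until $C_1\cup C_2$ separates them too. Then $C=\{C_0,C_1,C_2\}$ is a triple of $V$.

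A third curve $Z\ne C_0$ consists of arcs going from each cap to itself, which we may take straight and parallel to $E$. Such an arc meets $C_1$ and $C_2$ alternately, beginning with one and ending with the other. So $E\cup Z$ is tight for $C$. The $6$-tuple of $E$ is of the third kind, and the observation applies.

\smallskip\noindent{\it Case 3: $E$ misses a separating meridian of $V$.} An annulus $A$ around this meridian separates two one-holed tori $T_k\supset E_k$, $k=1,2$. Each $T_k$ contains a non-separating meridian $C_k$ of $V$, and a unique essential arc $e_k$ disjoint from $E_k$. Make $C_k$, $E_k$ and $e_k$ straight. Then $C_k$ cuts $E_k\cup e_k$ into arcs joining its two sides, and two arcs joining $\partial T_k$ to its two different sides.

Write $A=(\mathbf R/2\Z)\times[1,2]$, with the ends of $e_k$ at $(0,k)$ and $(1,k)$. For $m\in\Z$, let $\beta_m$ be the two arcs lifting to the segments from $(x,1)$ to $(x+m,2)$, $x\in\Z$. Extend one of them along $e_1$ and $e_2$ until it meets $C_1$ and $C_2$, and let $C^m$ be the triple formed by $C_1$, $C_2$ and its band sum.

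A third curve $Z$ of $E$ consists of $n\ge1$ copies of each $e_k$ and $2n$ disjoint arcs spanning $A$. In the universal cover of $A$, these arcs shift their consecutively numbered ends by a constant $mn+v$, with $0\le v<n$. So they form $n-v$ copies of $\beta_m$ and $v$ copies of $\beta_{m+1}$. Lemma \ref{criterion}, applied to the extended copies of $\beta_m$, shows that $E\cup Z$ is tight for $C^m$. In particular this holds for the third curve $Z_m=e_1\cup e_2\cup\beta_m$.

No curve of $E$ meets both $C_1$ and $C_2$, so the $6$-tuple of $E$ relative to $C^m$ is of the second kind. Hence $[V,E\cup Z]$ and $[V,E\cup Z_m]$ lie in one class. Finally, the half twist along $A$ fixes the isotopy classes of the $C_k$ and $E_k$, and takes $Z_m$ to $Z_{m+1}$. By Theorem \ref{orbits}, $[V,E\cup Z_m]$ does not depend on $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Equivalent $6$-tuples have the same splitting, by Theorems \ref{orbits} and \ref{sound}.

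Fix a splitting $(V,W)$. A triple of $W$ is busting for $V$ exactly when it contains no meridian of $V$. If some triple of $W$ contains two, the handlebodies have the same meridians; the splitting is then a double and has no diagram. Assume that this is not the case. Then $W$ has a busting triple by Lemma \ref{pair}, so the splitting is represented.

Let $D,D'$ be busting triples of $W$, joined by a chain $D=D^0,\dots,D^n=D'$ with consecutive terms distinct. We must show that $[V,D]$ and $[V,D']$ lie in one class. Lemma \ref{pair} deals with consecutive busting terms, so consider a maximal run $D^a,\dots,D^b$ of non-busting terms. Each contains exactly one meridian of $V$. This is the same curve $\gamma$ throughout the run, since otherwise a common pair would have two exceptional third curves.

Cut both handlebodies along discs bounded by $\gamma$. The two solid tori have the same boundary torus $T$, with two caps. Both $D^a-\gamma$ and $D^b-\gamma$ consist of two meridians of the second solid torus which separate the caps. So some homeomorphism of $T$, isotopic to the identity and fixing the caps pointwise, takes $D^b-\gamma$ to $D^a-\gamma$. It extends over both solid tori, and yields a homeomorphism $\varphi$ of $(V,W)$ fixing $\gamma$ with $\varphi(D^b)=D^a$.

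The busting triples $D^{a-1}$ and $\varphi(D^{b+1})$ both contain the pair $D^a-\gamma$. By Lemma \ref{pair}, the orbits $[V,D^{a-1}]$ and $[V,\varphi(D^{b+1})]=[V,D^{b+1}]$ lie in one class.
\end{proof}

\begin{remark}
For an irreducible splitting every pair of $W$ is busting, so (\ref{first}) is the only new formula needed. Note also that $(\mathbf S^1\times\mathbf S^2)\#(\mathbf S^1\times\mathbf S^2)$, whose only splitting is the double, has no admissible $6$-tuple. It must be excepted from the representation statement recalled in \cite[Section 4]{GMN}.
\end{remark}

To pass from splittings to manifolds we add two auxiliary moves. If both $(C,D)$ and $(D,C)$ are diagrams, we say that their $6$-tuples differ by a {\it transposition}. On the graph, this exchanges the colours $0,1$ with $2,3$.

For $p,p'\ge1$ and $\gcd(p,s)=\gcd(p',s')=1$, put
$$u(p,s;p',s')=(2p-1,1,2p'-1;0,2s,2s'),\qquad w(p,s)=(1,4p-1,1;0,2,4s-2).$$
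These are the standard completions of $(p,0,p';0,s,s')$ and $(0,2p,0;0,1,2s-1)$. In the first case, $C_1\cup C_2\cup E$ consists of the usual genus one diagrams of $L(p,s)$ and $L(p',s')$, lying in disjoint one-holed tori. In the second, $E$ misses $C_0$, and each of its curves visits its $p$ points on $C_1$ with step $s$. So $u$ and $w$ represent the connected sums of the genus one splittings of $L(p,s)$ and $L(p',s')$, and of $L(p,s)$ and $\mathbf S^1\times\mathbf S^2$, respectively. Here $L(1,0)=\mathbf S^3$. An {\it inversion} replaces $s$ by its inverse modulo $p$ in $u$ or $w$.

Both moves preserve the manifold. Let $\sim$ be the relation generated by $\approx$, transpositions and inversions.

\begin{theorem}\label{manifolds}
Let $M$ be represented by an admissible $6$-tuple. If $M$ is prime of genus two, the $\sim$-classes representing $M$ correspond bijectively to its genus two Heegaard surfaces, up to homeomorphisms of $M$. In every other case, the $6$-tuples representing $M$ form one $\sim$-class.
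\end{theorem}

\begin{proof}
In the first case every splitting $(V,W)$ of $M$ is irreducible, so no inversion applies and all moves preserve the Heegaard surface. Choose triples $C$ of $V$ and $D$ of $W$ with least $\iota(C,D)$. By Lemma \ref{starr}b each is tight for the other. So a transposition joins the $\approx$-classes of $(V,W)$ and $(W,V)$, and Theorem \ref{main} gives the result.

In the other cases every splitting of $M$ is reducible \cite{Ha,Wa,BO}. By Theorem \ref{main}, each $6$-tuple of $M$ is $\approx$-equivalent to some $u$ or $w$. Oriented prime decompositions are unique, and $L(p,s)\cong L(\bar p,\bar s)$ as oriented manifolds exactly when $\bar p=p$ and $\bar s\equiv s^{\pm1}$. So $M$ determines the parameters up to exchanging the summands, changing all signs, and inverting $s$ or $s'$. For $u$, these changes are obtained from $\psi_2$, $\psi_3$ and inversions. For $w$, a change of sign gives the mirror splitting, so $w(p,s)\approx w(p,-s)$, and inversions do the rest.
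\end{proof}

\section{Classification of traps}

An admissible $6$-tuple is a {\it trap} if it is $H$-equivalent to some $(r,r,s;q_0,0,q_2)$, $r\le s$, for which none of the numbers $q_0+k(q_0+q_2)$ and $q_2+k(q_0+q_2)$ is congruent to $\pm1,\dots,\pm r$ modulo $r+s$. By \cite[Section 7]{GMN}, a $6$-tuple representing a manifold of genus two has a finite $G$-orbit if and only if it is a trap. It was observed there that no trap of complexity at most 21 represents a prime manifold of genus two. This holds without any bound.

\begin{theorem}\label{traps}
Up to $H$-equivalence, the traps are:
\begin{itemize}
\item[a)] $(1,1,2p-1;q_0,0,q_2)$, with $q_0,q_2$ even and $\gcd(q_0+q_2,2p)=2$;
\item[b)] $(1,1,4p-1;q_0,0,q_2)$, with $q_0\equiv q_2\equiv2\pmod4$ and $\gcd(q_0+q_2,4p)=4$.
\end{itemize}
The manifolds in a) have genus at most one, and those in b) have a summand $\mathbf S^1\times\mathbf S^2$. Hence every $G$-orbit representing a prime manifold of genus two is infinite.
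\end{theorem}

\begin{proof}
Put $n=r+s$ and $d=\gcd(q_0+q_2,n)$; both are even. For $j\in\Z_n$ let $A_j=(0,j)$ and $B_j=(2,q_2-j-1)$. Leave $A_j$ along its $2$-edge, or $B_j$ along its $3$-edge, and follow the residue to the next vertex of $C_0\cup C_2$. By (\ref{edges}), this defines the permutation $\pi=\pi_0\circ\prod_{0\le j<r}(A_j\ B_j)$, where
$$\pi_0(A_j)=B_{j+q_2},\qquad\pi_0(B_j)=A_{j+q_0}.$$
The cycles of $\pi$ are the $\{2,3\}$-residues. The permutation $\pi_0$ has $d$ cycles $O_c$, $c\in\Z_d$, with $A_j\in O_j$ and $B_j\in O_{j+q_0}$.

The trap condition says that $q_0+d\Z$ avoids $\pm1,\dots,\pm r$. If $d\mid q_0$, this means $d>r$. The $r$ transpositions then split $r$ different cycles, so admissibility is equivalent to $d+r=3$. This gives a). Otherwise the condition means $r<(q_0\bmod d)<d-r$, which forces $d\ge2r+2$. The transpositions then merge $2r$ different cycles in twos, so admissibility is equivalent to $d-r=3$. This gives $r=1$, $d=4$, and b).

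In a), the two vertices of $C_1$ lie on different residues. Thus a curve of $D$ crosses $C_1$ once, and the splitting is stabilized. In b), they lie on the same residue. Thus $C_1$ misses a pair of $V_D$ and is a non-separating meridian of both handlebodies.
\end{proof}

\section{Reduced $6$-tuples and normal forms}

Call an admissible $6$-tuple {\it reduced} if its complexity is lowered neither by a map $\sigma\psi_1^i$ nor by a residue transformation of the first kind. Applying lowering moves to $f$ in any order, we reach a {\it reduction} of $f$ in $O(\upsilon(f)^2)$ arithmetic operations.

We call $f$ {\it typical} if all reduced $6$-tuples representing $M(f)$ coincide up to $H$ and transposition. If $f$ is typical and $f'$ is any admissible $6$-tuple, then $M(f')\cong M(f)$ if and only if their reductions coincide in this sense.

\begin{theorem}\label{generic}
Among the admissible $6$-tuples of complexity at most $N$, the proportion of typical ones tends to $1$ as $N\to\infty$.
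\end{theorem}

For the proof, let $\ML$ be the space of measured laminations on $S$, with Thurston measure $\mu$, and let $\PML$ be its projectivization. Let $\dist$ be the distance in the curve graph, and put $(x|y)_c=\frac12(\dist(c,x)+\dist(c,y)-\dist(x,y))$. The {\it distance} of a splitting is the least distance between meridians of its two handlebodies. We need the following results.

\begin{itemize}
\item[(F1)] The measures $N^{-6}\sum_D\delta_{D/N}$, summed over all triples $D$, converge weakly to a positive multiple of $\mu$ \cite{Mi}. In particular, triples are dense in $\PML$.
\item[(F2)] Almost every $\lambda$ is filling and uniquely ergodic \cite{Mas,Ve}, so that $\iota(\lambda,\nu)=0$ only if $\nu$ is proportional to $\lambda$. The closure $\Lambda_V\subset\PML$ of the meridians of a handlebody $V$ has measure zero (\cite{Ke}, completed by Gadre's appendix to \cite{LM}).
\item[(F3)] Let curves $d_n$ converge in $\PML$ to a filling uniquely ergodic $\lambda$, and fix a curve $c$. Then $\dist(c,d_n)\to\infty$, and any curves $x_n$ with $(x_n|d_n)_c\to\infty$ converge to $\lambda$. This follows from the description of the boundary of the curve graph \cite{MM,Kl}; see \cite[Section 1.2.4]{LMS}.
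\item[(F4)] If a splitting has distance at least $5$, its surface is the only genus two Heegaard surface of the manifold, up to isotopy \cite{ST}.
\end{itemize}

Fix a triple $C$ and put $V=V_C$.

\begin{lemma}\label{local}
Almost every $\lambda\in\PML$ has a neighbourhood $\mathcal N$ and a triple $C^*$ of $V$ such that each multicurve in $\mathcal N$ is tight for $C^*$, and each triple in $\mathcal N$ has $C^*$ as its only minimizer.
\end{lemma}

\begin{proof}
Intersection numbers with curves are piecewise linear on $\ML$, and $\mu$ is Lebesgue measure in Dehn--Thurston coordinates. Discarding a null set, we may therefore assume that $\lambda\notin\Lambda_V$ and that, for all triples $X,X'$ of $V$:
\begin{itemize}
\item $\iota(X,\cdot)-\iota(X',\cdot)$ is non-zero at $\lambda$ or vanishes near $\lambda$;
\item the three numbers $\iota(X_i,\lambda)$ are distinct, and none is the sum of the other two.
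\end{itemize}
By (F2) we may also assume that $\iota(\lambda,\cdot)$ is positive on the compact set $\Lambda_V$. Fix a hyperbolic length $\ell$ and a representative of $\lambda$ in $\ML$. For some $\varepsilon>0$ we have $\iota(\nu,x)\ge\varepsilon\ell(x)$ for all meridians $x$ and all $\nu$ near $\lambda$. So only finitely many triples minimize $\iota(\cdot,\nu)$ for such $\nu$. By the first assumption, the set of minimizers is constant near $\lambda$. Let $C^*$ be one of them.

Triples near $\lambda$ are busting, hence tight for $C^*$. By density and the second assumption, the numbers $\iota(C_i^*,\cdot)$ are distinct and satisfy the strict triangle inequalities at $\lambda$, and so near $\lambda$. A triple near $\lambda$ thus has distinct $h_0,h_1,h_2$. Moreover $h_1\ne q_0,a_0-q_0$ by parity. So $h_1\ne L$, and likewise for the other two flips. Hence every flip of $C^*$ raises the complexity, and Lemma \ref{descent} applies.
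\end{proof}

For any two triples $C,D$, say that $(C,D)$ is {\it anchored} by a triple $C^*$ of $V_C$ if every meridian of $V_D$ is tight for $C^*$, and every triple of $V_D$ has $C^*$ as its only minimizer.

\begin{lemma}\label{anchored}
Let $(C,D)$ be the diagram of $f$. If $(C,D)$ and $(D,C)$ are anchored and the splitting has distance at least $5$, then $f$ is typical.
\end{lemma}

\begin{proof}
Let $C^*$ and $D^*$ be the anchors, and let $f'$ be a reduced $6$-tuple of $M(f)$. By (F4), we may take its diagram $(X,Y)$ to consist of a triple of $V_C$ and a triple of $V_D$, in some order. By symmetry, suppose that $X$ belongs to $V_C$. No flip lowers the complexity, so $X=C^*$ by Lemma \ref{descent}.

If $Y\neq D^*$, apply Lemma \ref{descent} to the diagram $(D^*,C^*)$. It gives a pair $E\subset Y$ and an arc $\alpha\subset C^*$ with $\iota(C^*,E\cup b(\alpha))<\iota(C^*,Y)$. The pair $E$ is tight for $C^*$, so its $6$-tuple is a remainder of the first kind, and $\alpha$ is a gap. By Lemma \ref{complete1}, a residue transformation lowers $\upsilon(f')$, which is absurd. So every reduced $6$-tuple of $M(f)$ has diagram $(C^*,D^*)$ or $(D^*,C^*)$.
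\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
For triples $C,D$, let $\rho(C,D)$ be the maximum of $(x|d)_c$ over all $c\in C$, $d\in D$ and meridians $x$ of $V_C$. Keep $C$ fixed. For $R>0$, let $\mathcal U_R$ be the union of the open subsets of $\PML$ in which every triple $D$ satisfies:
\begin{itemize}
\item[(i)] $\rho(C,D)\le R$;
\item[(ii)] if $\rho(D,C)\le R$, then $(C,D)$ is anchored and $(V_C,V_D)$ has distance at least $5$.
\end{itemize}

We claim that almost every $\lambda$ belongs to $\mathcal U_R$ for all large $R$. Take $\lambda\notin\Lambda_V$ filling, uniquely ergodic and as in Lemma \ref{local}. Let $D_n\to\lambda$ be triples, and choose $c\in C$ and $d_n\in D_n$. Then $d_n\to\lambda$ by (F2). If $(x_n|d_n)_c$ were unbounded for some meridians $x_n$ of $V$, (F3) would give $\lambda\in\Lambda_V$. Hence $\rho(C,\cdot)$ is bounded near $\lambda$, and (i) holds near $\lambda$ for all large $R$.

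Fix such an $R$, and suppose also that $\rho(D_n,C)\le R$. For any meridians $y_n$ of $V_{D_n}$,
$$(y_n|d_n)_c=\dist(c,d_n)-(y_n|c)_{d_n}\ge\dist(c,d_n)-R\longrightarrow\infty.$$
So $y_n\to\lambda$ by (F3), and any triples containing the $y_n$ converge to $\lambda$ by (F2). As the $y_n$ were arbitrary, all meridians and triples of $V_{D_n}$ eventually lie in $\mathcal N$. Thus $(C,D_n)$ is eventually anchored. For large $n$, each meridian $x$ of $V$ also satisfies
$$\dist(x,y_n)\ge(y_n|d_n)_c-(x|d_n)_c\ge\dist(c,d_n)-2R\ge5.$$
So no sequence of triples violating (ii) converges to $\lambda$, and the claim is proved.

It remains to count. In Dehn--Thurston coordinates $(m_i,\theta_i)$ relative to $C$, let $\Delta$ be the compact set given by $m_0+m_1+m_2\le2$ and $0\le\theta_i\le m_i$. Different tight triples in the interior of $N\Delta$ have different $6$-tuples, because they do not differ by twists along $C$. By (F1), there are at least $\kappa N^6$ admissible $6$-tuples of complexity at most $N$, for some $\kappa>0$ and all large $N$.

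For each such $f$, choose triples $D_f,D_f'\in N\Delta$ so that the diagram of $f$ is homeomorphic both to $(C,D_f)$ and to $(D_f',C)$. This is possible because all triples are homeomorphic, and twists along $C$ normalize the $\theta_i$. By Lemma \ref{dictionary}, the maps $f\mapsto D_f$ and $f\mapsto D_f'$ are at most 12-to-one. If $D_f$ and $D_f'$ both lie in $\mathcal U_R$, then (i) for each of them supplies the hypothesis of (ii) for the other, and $f$ is typical by Lemma \ref{anchored}.

Let $K_R$ be the compact set obtained by removing from $\Delta$ the open cone over $\mathcal U_R$. By (F1), the upper limit of the proportion of non-typical $6$-tuples is at most a constant multiple of $\mu(K_R)$, the constant being independent of $R$. By the claim, $\mu(K_R)\to0$ as $R\to\infty$.
\end{proof}

\begin{remark}
Equal reductions always certify that two manifolds are homeomorphic. Different reductions are conclusive when one of the $6$-tuples is typical. The proof gives neither a test for typicality nor a rate of convergence.
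\end{remark}

\end{document}
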